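\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\arXiv#1{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\lc}{\lambda_{\rm c}}
\newcommand{\ld}{\lambda_{\rm d}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem*{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete vs.~continuous: a variational proof]
{Discrete vs.~continuous ground state energies: a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Becker, Wittsten and Zworski: for a
periodic potential, the ground state energies of the discrete and the
continuous semiclassical Schr\"odinger operators have ratio $1+\mathcal O(h)$.
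The upper and the lower bound both come from one inequality on the lattice,
proved by Taylor's formula and a summation by parts. No barrier is needed,
three derivatives of the potential suffice, and the error bound is explicit.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $V\in C^3(\RR^n;\RR)$ be $\ZZ^n$-periodic and not constant, and fix $K>0$
such that
\begin{equation}
\label{eq:K}
|\partial^\alpha V(x)|\le K^{|\alpha|},\qquad 1\le|\alpha|\le3,\quad x\in\RR^n .
\end{equation}
For $h>0$ consider the operator
\begin{equation}
\label{eq:Pd}
(P_{\rm d}(h)v)(\gamma):=\sum_{j=1}^n
\bigl(2v(\gamma)-v(\gamma+e_j)-v(\gamma-e_j)\bigr)+V(h\gamma)v(\gamma)
\end{equation}
on $\ell^2(\ZZ^n)$, and the operator
\begin{equation}
\label{eq:Pc}
P_{\rm c}(h):=-\Delta+V(hx)
\end{equation}
on $L^2(\RR^n)$ with domain $H^2(\RR^n)$. We write
$\lambda_\bullet=\lambda_\bullet(h):=\min\Spec(P_\bullet(h))$.

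The problem of comparing $\ld$ with $\lc$ was raised by
Detherage--Srivastava--Stier \cite{DSS}, where its background is described.
Becker--Wittsten--Zworski \cite{BWZ} obtained \eqref{eq:comp} below for
$V\in C^\infty$ with a barrier, meaning that $V>\min V$ on the boundary of some
fundamental domain. Such potentials are not constant, so their theorem is
contained in the following one.

\begin{thm}
For every non-constant $\ZZ^n$-periodic $V\in C^3(\RR^n;\RR)$,
\begin{equation}
\label{eq:comp}
d(h):=\frac{\ld(h)}{\lc(h)}=1+\mathcal O(h),\qquad h\to0 .
\end{equation}
Moreover, with $K$ as in \eqref{eq:K} and for all $h>0$,
\begin{equation}
\label{eq:explicit}
|\ld-\lc|\le 2n^2Kh\,(\lc-\min V)+(nKh)^3 .
\end{equation}
\end{thm}

The rate in \eqref{eq:comp} cannot be improved -- see \cite[\S5]{BWZ}.

The proof in \cite{BWZ} reduces both operators to a single well, using the
pseudodifferential calculus and the Cotlar--Stein lemma, and then localizes
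and estimates the ground states. Here we only insert test functions into
quadratic forms, and no localization or regularity of ground states is used.

The test functions are those of \cite{DSS}. Sampling on translated lattices is
used in \cite[\S2]{DSS} to show that $\ld\le\lc$ for irrational $h$.
Multilinear interpolation is used in \cite[\S3]{DSS} to get a reverse
inequality, with a weaker rate, for potentials satisfying a finite order
condition at their minima. (Interpolation is a classical way to bound
eigenvalues by finite differences -- see Weinberger \cite{We}.) What we add is
Lemma~\ref{l:shift}, which controls the discrete energy when the potential is
translated by at most one lattice step. It allows rational $h$ in the first
argument and gives the sharp rate in the second. Its proof pairs Glaeser's
inequality \cite{Gl} with the kinetic energy, a device which appears in
\cite[Lemma~3]{BWZ} in an estimate for second derivatives of the ground state.

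\section{Translations of the potential}
\label{s:shift}

Adding a constant to $V$ does not affect \eqref{eq:explicit}, so until the
last step of \S\ref{s:proof} we assume that $\min V=0$. With $W(x):=V(hx)$ and
$\varepsilon:=Kh$ we then have
\begin{equation}
\label{eq:W}
W\ge0,\qquad
|\partial^\alpha W|\le\varepsilon^{|\alpha|}\ \ (1\le|\alpha|\le3),\qquad
(\partial_kW)^2\le2\varepsilon^2W .
\end{equation}
The last bound is Glaeser's inequality. It holds because the quadratic
polynomial $W(x)+t\,\partial_kW(x)+\frac12\varepsilon^2t^2$ is at least
$W(x+te_k)\ge0$ for all $t\in\RR$, so its discriminant is not positive.

Throughout, $v$ denotes a real, finitely supported function on $\ZZ^n$. Put
$\delta_jv(\gamma):=v(\gamma+e_j)-v(\gamma)$ and
$\|\delta v\|^2:=\sum_j\|\delta_jv\|^2$, and define
\[
E_v(\theta):=\|\delta v\|^2+\sum_{\gamma\in\ZZ^n}W(\gamma+\theta)v(\gamma)^2,
\qquad\theta\in\RR^n .
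\]
Then $E_v(0)=\langle P_{\rm d}(h)v,v\rangle$, and
$E_v(\omega)=E_{v(\cdot-\omega)}(0)$ for $\omega\in\ZZ^n$. Hence
\begin{equation}
\label{eq:vard}
\ld=\inf_{\|v\|=1}E_v(0),\qquad
\ld\|v\|^2\le E_v(\omega),\quad\omega\in\ZZ^n .
\end{equation}

The obvious bound on the second derivatives of $E_v$ is
$\mathcal O(h^2)\|v\|^2$. That is not enough for \eqref{eq:comp}, since $\lc$
itself can be of order $h^2$. The required gain is the content of

\begin{lemm}
\label{l:shift}
For all $v$, all $\theta\in\RR^n$ and all $y\in[-1,1]^n$,
\[
E_v(\theta+y)\le(1+n^2\varepsilon)E_v(\theta)+y\cdot\nabla E_v(\theta)
+(n\varepsilon)^3\|v\|^2 .
\]
\end{lemm}

\begin{proof}
Every translate of $W$ satisfies \eqref{eq:W}, so we may take $\theta=0$. Fix
$j,k$ and let $g:=\partial_kW$. By Taylor's formula, $\partial_jg(\gamma)$
differs from $g(\gamma)-g(\gamma-e_j)$ by at most $\frac12\varepsilon^3$. Thus
$\partial_j\partial_kE_v(0)=\sum_\gamma\partial_jg(\gamma)v(\gamma)^2$ differs
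by at most $\frac12\varepsilon^3\|v\|^2$ from
\[
\sum_\gamma\bigl(g(\gamma)-g(\gamma-e_j)\bigr)v(\gamma)^2
=-\sum_\gamma g\,\delta_j(v^2)
=-\sum_\gamma\bigl(2gv\,\delta_jv+g\,(\delta_jv)^2\bigr).
\]
By \eqref{eq:W} we have $|g|\le\varepsilon$ and $g^2\le2\varepsilon^2W$, so at
each point of the lattice
\[
\bigl|2gv\,\delta_jv+g\,(\delta_jv)^2\bigr|
\le\varepsilon^{-1}g^2v^2+2\varepsilon(\delta_jv)^2
\le2\varepsilon\bigl(Wv^2+(\delta_jv)^2\bigr).
\]
Summing over the lattice gives
\[
|\partial_j\partial_kE_v(0)|\le2\varepsilon E_v(0)+\tfrac12\varepsilon^3\|v\|^2 .
\]
The third derivatives of $E_v$ are bounded everywhere by
$\varepsilon^3\|v\|^2$. Since $\sum_j|y_j|\le n$, Taylor's formula now gives
\[
E_v(y)-E_v(0)-y\cdot\nabla E_v(0)
\le n^2\varepsilon E_v(0)+\bigl(\tfrac14n^2+\tfrac16n^3\bigr)\varepsilon^3\|v\|^2,
\]
and $\frac14n^2+\frac16n^3\le n^3$.
\end{proof}

\section{Proof of the comparison theorem}
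\label{s:proof}

The quadratic form of $P_{\rm c}(h)$ is
\[
Q(u):=\int_{\RR^n}\bigl(|\nabla u|^2+Wu^2\bigr)\,dx,\qquad u\in H^1(\RR^n;\RR).
\]
It satisfies $Q(u)\ge\lc\|u\|^2$, and $\lc$ is the infimum of $Q(u)$ over real
$u\in C_{\rm c}^\infty(\RR^n)$ with $\|u\|=1$. We need two standard facts. The
first gives the size of $\lc$ (compare \cite[Lemma~3]{BWZ}).

\begin{lemm}
\label{l:size}
We have $\lc\le n^2\varepsilon$ for all $h>0$. There is $\mu>0$, depending
only on $V$, such that $\lc\ge\mu h^2$ for $0<h\le1$.
\end{lemm}

\begin{proof}
If $W(x_0)=0$, then $\nabla W(x_0)=0$ and
$W(x)\le(n\varepsilon)^2|x-x_0|^2$ by \eqref{eq:W}. So $\lc$ is at most the
lowest eigenvalue of the harmonic oscillator
$-\Delta+(n\varepsilon)^2|x-x_0|^2$, which is $n^2\varepsilon$.

Let $\mu$ be the lowest Neumann eigenvalue of $-\Delta+V$ on $(0,1)^n$. It is
positive, because a function of zero energy is constant and vanishes where
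$V>0$. Summing over unit cubes shows that $-\Delta+V\ge\mu$ on $\RR^n$. By a
dilation, $P_{\rm c}(h)$ is unitarily equivalent to $-h^2\Delta+V$, and for
$h\le1$ we have $-h^2\Delta+V\ge h^2(-\Delta+V)\ge\mu h^2$.
\end{proof}

The second fact concerns multilinear interpolation (compare
\cite[\S3.2]{DSS}). Let $\tau(t):=\max(1-|t|,0)$ and
$\Lambda(x):=\prod_j\tau(x_j)$. The function $\Lambda$ is non-negative,
Lipschitz and supported in $[-1,1]^n$, and
\begin{equation}
\label{eq:tent}
\sum_{\gamma\in\ZZ^n}\Lambda(x-\gamma)=1,\qquad
\int\Lambda(y)\,dy=1,\qquad\int y\,\Lambda(y)\,dy=0 .
\end{equation}

\begin{lemm}
\label{l:interp}
The function $u(x):=\sum_\gamma v(\gamma)\Lambda(x-\gamma)\in H^1(\RR^n)$
satisfies
\[
\|u\|^2\ge\|v\|^2-\tfrac16\|\delta v\|^2,\qquad\|\nabla u\|^2\le\|\delta v\|^2 .
\]
\end{lemm}

\begin{proof}
For an integer $m$ with $m=0$, $|m|=1$ or $|m|\ge2$ we have, respectively,
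\[
\int\tau(t)\tau(t-m)\,dt=\tfrac23,\ \tfrac16,\ 0,\qquad
\int\tau'(t)\tau'(t-m)\,dt=2,\ -1,\ 0 .
\]
With $L_j:=\delta_j^*\delta_j$, these are the matrix entries of
$I-\frac16L_j$ and of $L_j$ in the $j$th variable. Therefore
\[
\|u\|^2=\Bigl\langle\prod_k(I-\tfrac16L_k)v,v\Bigr\rangle,\qquad
\|\partial_ju\|^2=\Bigl\langle L_j\prod_{k\ne j}(I-\tfrac16L_k)v,v\Bigr\rangle .
\]
In terms of Fourier series, $\frac16L_k$ is multiplication by
$a_k:=\frac13(1-\cos\xi_k)\in[0,1]$. The two claims follow from
$\prod_k(1-a_k)\ge1-\sum_ka_k$ and $\prod_{k\ne j}(1-a_k)\le1$.
\end{proof}

We now apply Lemma~\ref{l:shift} twice. The linear term
$y\cdot\nabla E_v$ is removed first by a choice of signs, and then by averaging.

\smallsection{Upper bound on $\ld$}
Given $v$ and $\theta\in[0,1]^n$, define a corner $\omega\in\{0,1\}^n$ by
taking $\omega_j=0$ if $\partial_jE_v(\theta)\ge0$ and $\omega_j=1$ otherwise.
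Then $(\omega-\theta)\cdot\nabla E_v(\theta)\le0$. By \eqref{eq:vard} and
Lemma~\ref{l:shift} with $y=\omega-\theta$,
\begin{equation}
\label{eq:corner}
\ld\|v\|^2\le(1+n^2\varepsilon)E_v(\theta)+(n\varepsilon)^3\|v\|^2
\end{equation}
for every $v$ and every $\theta\in[0,1]^n$.

Let $u\in C_{\rm c}^\infty(\RR^n;\RR)$ with $\|u\|=1$, and put
$v_\theta(\gamma):=u(\gamma+\theta)$. Then
$\int_{[0,1]^n}\|v_\theta\|^2\,d\theta=1$ and
\[
\int_{[0,1]^n}E_{v_\theta}(\theta)\,d\theta
=\sum_{j=1}^n\|u(\cdot+e_j)-u\|^2+\int Wu^2\,dx\le Q(u),
\]
because $u(x+e_j)-u(x)=\int_0^1\partial_ju(x+te_j)\,dt$. We take $v=v_\theta$
in \eqref{eq:corner}, integrate in $\theta$, and take the infimum over $u$.
The result is
\begin{equation}
\label{eq:upper}
\ld\le(1+n^2\varepsilon)\lc+(n\varepsilon)^3 .
\end{equation}

\smallsection{Upper bound on $\lc$}
Let $\|v\|=1$ and let $u$ be as in Lemma~\ref{l:interp}. By \eqref{eq:tent}
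and convexity, $u(x)^2\le\sum_\gamma v(\gamma)^2\Lambda(x-\gamma)$. Since
$W\ge0$ and $\|\nabla u\|\le\|\delta v\|$,
\[
\begin{split}
Q(u)&\le\|\delta v\|^2+\sum_\gamma v(\gamma)^2\int W(\gamma+y)\Lambda(y)\,dy\\
&=\int E_v(y)\Lambda(y)\,dy\le(1+n^2\varepsilon)E_v(0)+(n\varepsilon)^3 .
\end{split}
\]
The last step is Lemma~\ref{l:shift} with $\theta=0$, where the linear term
integrates to zero by \eqref{eq:tent}. On the other hand, $\lc\ge0$, so
Lemmas~\ref{l:interp} and~\ref{l:size} give
\[
Q(u)\ge\lc\|u\|^2\ge\lc-\tfrac16\lc\|\delta v\|^2\ge\lc-n^2\varepsilon E_v(0).
\]
Combining the two bounds and taking the infimum over $v$, we get
\begin{equation}
\label{eq:lower}
\lc\le(1+2n^2\varepsilon)\ld+(n\varepsilon)^3 .
\end{equation}

\smallsection{Conclusion}
The estimate \eqref{eq:explicit} follows from \eqref{eq:upper} if
$\ld\ge\lc$, and from \eqref{eq:lower} if $\ld\le\lc$.

We now drop the normalization $\min V=0$. Lemma~\ref{l:size}, applied to
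$V-\min V$, shows that $\mu h^2\le\lc-\min V\le n^2Kh$ for $h\le1$. Using the
first of these bounds in \eqref{eq:explicit}, we obtain
\[
|\ld-\lc|\le\bigl(2n^2K+\mu^{-1}n^3K^3\bigr)\,h\,(\lc-\min V),\qquad0<h\le1 .
\]
Finally, $0<\lc-\min V\le|\lc|$. This is immediate if $\min V\ge0$. If
$\min V<0$ it holds for small $h$, since then $\lc\to\min V\ne0$. Division by
$|\lc|$ gives \eqref{eq:comp}. \qed

\begin{thebibliography}{BWZ}

\bibitem[BWZ]{BWZ}
S.~Becker, J.~Wittsten and M.~Zworski,
\emph{Discrete vs.~continuous in the semiclassical limit},
\arXiv{2406.05934}.

\bibitem[DSS]{DSS}
I.~Detherage, N.~Srivastava and Z.~Stier,
\emph{On the ground state energies of discrete and semiclassical
Schr\"odinger operators},
Pure Appl. Anal. \textbf{6} (2024), 955--976; \arXiv{2405.05907}.

\bibitem[Gl]{Gl}
G.~Glaeser,
\emph{Racine carr\'ee d'une fonction diff\'erentiable},
Ann. Inst. Fourier \textbf{13} (1963), no.~2, 203--210.

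\bibitem[We]{We}
H.~F.~Weinberger,
\emph{Lower bounds for higher eigenvalues by finite difference methods},
Pacific J. Math. \textbf{8} (1958), 339--368.

\end{thebibliography}

\end{document}
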